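# The cost of not knowing the receiver's rationality in Bayesian persuasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender with state-dependent utility persuades a receiver who chooses between two actions by logit quantal response. The sender knows the receiver's rationality level only up to a factor $K$. Feng, Ho and Tang gave a scheme with approximation ratio $O(K)$ for two states and sufficiently rational receivers. They asked whether a guarantee exists for more states, and what the true tradeoff is. We prove that the optimal worst-case ratio lies between $c\ln K$ and $c\ln K+20$, where $c=0.4017\ldots$ is an explicit constant. The upper bound holds for any number of states and needs no condition on the rationality levels. With three receiver actions, no bound independent of the number of states exists for any $K>1$.

## 1. Introduction

### 1.1 Model

We use the model of Feng, Ho and Tang [1]. There are $m$ states and a full-support prior $\lambda$. In state $k$, the receiver's utility for action 0 exceeds her utility for action 1 by $v_k$, where $v_1\le\dots\le v_m$. The sender gets $u_k\ge0$ if she takes action 1 and nothing otherwise. We assume $u\ne0$.

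A *scheme* $\pi$ is a finitely supported distribution over posteriors $\mu$ with mean $\lambda$ [3]. Our lower bounds do not use finiteness. Put
$$w(x)=\frac1{1+e^x}.$$
A receiver with rationality level $\beta$ and posterior $\mu$ takes action 1 with probability $w(\beta\,v\cdot\mu)$. Define
$$U_\beta(\pi)=\mathbb E_{\mu\sim\pi}\big[(u\cdot\mu)\,w(\beta\,v\cdot\mu)\big],\qquad \mathrm{OPT}(\beta)=\sup_\pi U_\beta(\pi).$$

The *ratio* of $\pi$ on a set $\mathcal B$ of levels is $\sup_{\beta\in\mathcal B}\mathrm{OPT}(\beta)/U_\beta(\pi)$. Let $\Gamma(\mathcal B)$ be the supremum over instances of the infimum of this ratio over schemes. Rescaling $v$ shows that $\Gamma([\beta_0,K\beta_0])$ does not depend on $\beta_0>0$. We denote it by $\Gamma(K)$.

### 1.2 Best previous results

**State-independent utility** ($u$ constant). The paper [1] proved a ratio of 2 on $[0,\infty)$. Feng, Ho, Tang and Wei [2] recently settled this case: the tight guarantee is a fraction $\approx0.8996$ of the optimum.

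**State-dependent utility.** To my knowledge, the best results remain those of [1, §5.2 and appendix].

* There is a two-state instance in which every scheme has infinite ratio on $[\beta_0,\infty)$ [1, Theorem 5.4]. The proof uses the levels $L,L^2,\dots,L^L$ and implicitly gives $\Gamma(K)=\Omega(\log K/\log\log K)$.
* For $m=2$, and for $\beta_0$ above an instance-dependent threshold, some scheme has ratio at most $(4\sqrt{eK}+1)^2$ on $[\beta_0,K\beta_0]$.

The paper [1] leaves open the case of more than two states, the case of small $\beta_0$, and the precise tradeoff between knowledge and robustness.

### 1.3 New results

Let $\zeta=0.27846\ldots$ be the solution of $\zeta e^{1+\zeta}=1$, and let
$$c=\frac{\zeta}{\ln2}=0.40173\ldots$$

**Theorem 1.** *For every instance, every $\beta_0>0$ and every $K\ge1$, some scheme has ratio at most $c\ln K+20$ on $[\beta_0,K\beta_0]$. Conversely, two-state instances give $\Gamma(K)\ge c\ln K$. Hence*
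$$c\ln K\ \le\ \Gamma(K)\ \le\ c\ln K+20 .$$

This answers all three open questions, the last up to an additive constant. The upper bound is smaller than the two-state bound of [1] for every $K\ge1$.

**Corollary 2.**

*(a) Suppose a nonempty set $\mathcal B\subseteq(0,\infty)$ meets exactly $n\le\infty$ of the intervals $[e^k,e^{k+1})$, $k\in\mathbb Z$. Then $n/5\le\Gamma(\mathcal B)\le21n$.*

*(b) In every instance, some scheme has ratio at most $c\ln\max\{1,\bar\beta\|v\|_\infty\}+20$ on $[0,\bar\beta]$.*

*(c) Suppose the sender has arbitrary nonnegative utilities for both actions, so that his preferred action may depend on the state. Then some scheme has ratio at most $2c\ln K+40$ on $[\beta_0,K\beta_0]$.*

With more actions, a logit receiver picks each action with probability proportional to $\exp(\beta\cdot\text{expected utility})$. Neither Theorem 1 nor the constant guarantees of [1, 2] extend to that setting.

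**Theorem 3.** *Let $K>1$, $m\ge2$ and $\eta>0$. There is an instance with $m$ states, three receiver actions and state-independent sender utility in which every scheme has ratio at least $m-1-\eta$ on $[1,K]$.*

### 1.4 Method

The main work is the upper bound in Theorem 1. Changing $\beta$ by a factor $1+\varepsilon$ can change payoffs by an arbitrarily large factor, so rounding $\beta$ to a geometric grid gives no uniform bound by itself.

We work with dual prices instead. Given feasible prices for a mixture of rationality levels, we construct feasible prices for each individual level and bound their weighted sum state by state.

Three ingredients are borrowed:

* price duality for persuasion [4, 5];
* the reduction to posteriors on two states, as in [1];
* integration against $d\varphi/\varphi$, a device familiar from online search [6].

We repeatedly use the elementary facts
$$-w'=w(1-w),\qquad w(x+t)\ge e^{-t}w(x)\ \ (t\ge0),\qquad \int_a^\infty w=\ln(1+e^{-a}).\tag{1}$$
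From now on $\beta_0=1$.

## 2. The lower bound

Fix $\varepsilon\in(0,1)$ and put $D=2/\varepsilon$. Take $\lambda=(1-\varepsilon,\varepsilon)$ and $u=v=(0,D)$. Writing $\delta=v\cdot\mu\ge0$, we have $U_\beta(\pi)=\mathbb E[\delta\,w(\beta\delta)]$. By (1), every scheme satisfies
$$\int_0^\infty U_\beta(\pi)\,d\beta\le\ln2 .$$

The prior mean of $v$ is 2. For $\beta\ge1$, split the prior into two posteriors with means $\delta=(1+\zeta)/\beta<2$ and $D$. The first has probability $(D-2)/(D-\delta)\ge1-\varepsilon$. Since $(1+\zeta)w(1+\zeta)=\zeta$,
$$\mathrm{OPT}(\beta)\ge(1-\varepsilon)\,\zeta/\beta\qquad(\beta\ge1).\tag{2}$$

If $\pi$ has ratio $\rho$ on $[1,K]$, integrating (2) gives $\rho\ln2\ge(1-\varepsilon)\zeta\ln K$. Letting $\varepsilon\to0$ proves $\Gamma(K)\ge c\ln K$. ∎

Integrating (2) over a half-line also recovers the impossibility theorem of [1].

## 3. A sharp inequality for the logistic function

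The constant $c$ enters the upper bound through the following lemma.

**Lemma 4.** *For $a\ge0$ and $0\le y\le T<\infty$,*
$$y\,\big(w(a+y)-w(a+T)\big)\le c\int_0^T w(a+s)\,ds .$$

*Proof.* We first prove the version with $T=\infty$:
$$y\,w(a+y)\le c\ln(1+e^{-a}).\tag{3}$$
Let $z\in(0,\zeta]$ solve $ze^{1+z}=e^{-a}$. Then
$$z(1+e^{a+y})=z+e^{y-1-z}\ge y,$$
so $y\,w(a+y)\le z$. It remains to show $z\le c\ln(1+ze^{1+z})$. This is equivalent to $e^{z/c}-1\le ze^{1+z}$, that is, to
$$\int_{-1}^{1/c-1}e^{zs}\,ds\le e .$$
The left side is convex in $z$. It equals $1/c<e$ at $z=0$, and it equals $e^{-\zeta}/\zeta=e$ at $z=\zeta$. This proves (3).

Suppose $y\ge2/3$, and put $r=e^{-(a+T)}\le1$. By convexity, $(1+r)\ln(1+r)\le2r\ln2$. Hence
$$c\int_T^\infty w(a+s)\,ds=c\ln(1+r)\le2\zeta\,w(a+T)\le y\,w(a+T).$$
Combining this with (3) gives the lemma.

Suppose $y<2/3$, and put $\Delta=w(a+y)-w(a+T)$. The integral over $[0,y]$ is at least $y\Delta$. The integral over $[y,T]$ is at least $\Delta$, because $w\ge-w'$. So $y\Delta$ is at most $y/(1+y)$ times the whole integral, and $y/(1+y)<2/5<c$. ∎

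## 4. Reduction to a statement about prices

Put
$$N=c\ln K+11.5,\qquad \Gamma_0=N+1+e^2<c\ln K+20 .$$
Given a nonempty finite set $S\subset[1,K]$ and weights $\omega_\beta>0$, write
$$\langle f\rangle=\sum_{\beta\in S}\omega_\beta f(\beta),\qquad G(x)=\langle w(\beta x)\rangle .$$

**Proposition 5.** *Suppose $p\in(0,\infty)^m$ satisfies*
$$(u\cdot\mu)\,G(v\cdot\mu)\le p\cdot\mu\quad\text{for every posterior }\mu.\tag{4}$$
*Then there are vectors $P(\beta)\in\mathbb R^m$, for $\beta\in S$, such that*
$$(u\cdot\mu)\,w(\beta\,v\cdot\mu)\le P(\beta)\cdot\mu\quad\text{for every posterior }\mu,\tag{5}$$
*and $\langle P_k\rangle\le\Gamma_0\,p_k$ for every state $k$.*

*Proof of the upper bound in Theorem 1, given Proposition 5.* Fix $S$ and $\omega$. As a function of the prior, $\sup_\pi\langle U_\beta(\pi)\rangle$ is finite and concave. At any prior $\mu$ it is at least $(u\cdot\mu)G(v\cdot\mu)$, the value of revealing nothing.

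Since $\lambda$ has full support, this function has a supporting hyperplane at $\lambda$. This gives a vector $p\ge0$ that satisfies (4), with $p\cdot\lambda=\sup_\pi\langle U_\beta(\pi)\rangle$.

Apply Proposition 5 to $p+\varepsilon\mathbf 1$. Averaging (5) over any scheme gives $\mathrm{OPT}(\beta)\le P(\beta)\cdot\lambda$. Letting $\varepsilon\to0$, we obtain
$$\langle\mathrm{OPT}(\beta)\rangle\le\Gamma_0\sup_\pi\langle U_\beta(\pi)\rangle.\tag{6}$$
By shrinking $S$, this also holds when some weights are zero.

Mixtures of schemes are schemes, so the closure of $\{(U_\beta(\pi))_{\beta\in S}\}$ is compact and convex. It meets the orthant $\{y:y_\beta\ge\mathrm{OPT}(\beta)/\Gamma_0\text{ for all }\beta\in S\}$. Otherwise, strict separation would give nonnegative weights violating (6). Thus, for every $\varepsilon>0$, some scheme has ratio at most $e^\varepsilon\Gamma_0$ on $S$.

By (1), both $\ln U_\beta(\pi)$ and $\ln\mathrm{OPT}(\beta)$ are $\|v\|_\infty$-Lipschitz in $\beta$. Take $S$ to be an $\varepsilon$-net of $[1,K]$. The ratio on $[1,K]$ is then at most $\Gamma_0e^{\varepsilon+2\varepsilon\|v\|_\infty}$, which is below $c\ln K+20$ for small $\varepsilon$. ∎

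## 5. Proof of Proposition 5

### 5.1 Two auxiliary functions

The function $G$ is positive, continuous and strictly decreasing, and it tends to 0 at $+\infty$. We set $w(-\infty)=1$ and $G(-\infty)=\langle1\rangle=2G(0)$.

**The decay rate of $G$.** Let $L(x)=\langle e^{-\beta x}\rangle$ and $h=-L'/L$. The function $h$ takes values in $[1,K]$. It is nonincreasing, since $\ln L$ is convex. On $[0,\infty)$ we have $L/2\le G\le L$. Therefore
$$\tfrac12e^{-h(x)(x'-x)}\le\frac{G(x')}{G(x)}\le2e^{-h(x')(x'-x)}\qquad(0\le x\le x').\tag{7}$$

**The inverse of $1/G$.** For $\varphi\ge0$ define
$$\gamma(\varphi)=\inf\{x:\varphi\,G(x)\le1\}\in[-\infty,\infty),\qquad F_\beta(\varphi)=w(\beta\gamma(\varphi)).$$
Each $F_\beta$ is nonincreasing. Moreover,
$$\varphi\,\langle F_\beta(\varphi)\rangle\le1,\qquad\text{and}\qquad \varphi\,G(x)\le1\ \Longrightarrow\ w(\beta x)\le F_\beta(\varphi).\tag{8}$$

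### 5.2 The prices

Let $\theta=1/(N+1)$ and $x_n=2^n/K$ for $n\ge0$. Split each price $p_k$ into a running minimum and an excess:
$$q_k=\min_{l\le k}p_l>0,\qquad r_k=p_k-q_k\ge0 .$$
Define the following quantities, none of which depends on $\beta$:
$$t_k=\sup\{x\le v_k:\ \theta u_kG(x)\ge r_k\}\quad(\sup\emptyset=-\infty),$$
$$b_k=\max\{v_k,0\},\qquad h_k=h(b_k),$$
$$\alpha_k=\frac1{G(b_k)},\qquad \alpha_k'=41h_k\alpha_k,\qquad \Psi_k=\frac{(1-\theta)u_k}{q_k},\qquad \sigma_k=\frac{(h_k/K)^c}{100}.$$

For $\beta\in S$ put
$$\begin{aligned}
Q_k&=u_k\max\{w(\beta t_k),\ e^2w(\beta v_k)\},\\
A_k&=\alpha_kw(\beta v_k)+c\int_{\alpha_k}^{\alpha_k'}F_\beta(\varphi)\,d\varphi+\alpha_k'F_\beta(\alpha_k'),\\
E_k&=\sigma_k\Psi_kF_\beta(\sigma_k\Psi_k)+\int_{\sigma_k\Psi_k}^{\Psi_k}F_\beta(\varphi)\,d\varphi,\\
R_k&=\frac1{99}\left(e\,\alpha_kw(\beta v_k)+20\sum_{n\ge0}2^{-cn}\,\frac{w(\beta(b_k+x_n))}{G(b_k+x_n)}\right).
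\end{aligned}$$
The new prices are
$$P_k(\beta)=Q_k+\frac{q_k}{1-\theta}\,(A_k+E_k+R_k).$$

The terms $A_k$ and $R_k$ pay for posteriors that pool $k$ with a higher state. The term $E_k$ pays for posteriors that pool $k$ with a lower state. Up to additive constants, these two roles cost $c\ln h_k$ and $c\ln(K/h_k)$, which sum to $c\ln K$.

### 5.3 The bound on $\langle P_k\rangle$

Applying (4) to a point mass gives $u_kG(v_k)\le p_k$. If $t_k=v_k$, then $Q_k=e^2u_kw(\beta v_k)$. If $t_k<v_k$, continuity gives $\theta u_kG(t_k)\le r_k$, also when $t_k=-\infty$. In both cases,
$$\langle Q_k\rangle\le r_k/\theta+e^2p_k .$$

Next, $\alpha_kG(v_k)\le2$, because $G(-\infty)=2G(0)$. Together with (8), this gives
$$\begin{aligned}
\langle A_k\rangle&\le3+c\ln(41h_k),\\
\langle E_k\rangle&\le1+\ln(1/\sigma_k)=1+\ln100+c\ln(K/h_k),\\
\langle R_k\rangle&\le\frac1{99}\Big(2e+\frac{20}{1-2^{-c}}\Big)<1 .
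\end{aligned}$$
In particular, the series defining $R_k$ converges for each $\beta\in S$.

Since $c\ln41<1.5$ and $\ln100<4.7$, the three bounds sum to less than $N$. We also have $1/\theta=N/(1-\theta)=N+1$. Hence
$$\langle P_k\rangle\le(N+1)(r_k+q_k)+e^2p_k=\Gamma_0\,p_k .$$

### 5.4 Feasibility

Fix $\beta\in S$, and write $F=F_\beta$ and $P=P(\beta)$. We prove (5).

**Step 1: two states suffice.** On the polytope of posteriors with $v\cdot\mu=\delta$, inequality (5) is linear in $\mu$. Each vertex of this polytope is either a point mass or is supported on two states $i<j$ with $v_i<\delta<v_j$. Point masses satisfy (5) because $P_k\ge Q_k\ge u_kw(\beta v_k)$.

Fix a pair $i<j$ with $v_i<v_j$. The posterior on this pair with mean $\delta$ has odds
$$\frac{\mu_j}{\mu_i}=\xi(\delta):=\frac{\delta-v_i}{v_j-\delta}.$$
For this posterior, (5) reads $(u_i+\xi u_j)\,w(\beta\delta)\le P_i+\xi P_j$. Since $u_iw(\beta\delta)\le Q_i$, it suffices to prove
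$$g(\delta):=\xi(\delta)\big(u_jw(\beta\delta)-P_j\big)\le\frac{q_i}{1-\theta}(A_i+R_i)\qquad(v_i<\delta<v_j).\tag{9}$$
Write $b=b_i$.

**Step 2: localizing $\delta$.** We need only consider the set where $g>0$. If it is nonempty, it is an interval with left endpoint $v_i$, and $u_j>0$. On this interval $u_jw(\beta\delta)>Q_j$. Hence $\delta<t_j$ and, by (1), $v_j-\delta>2/\beta$.

At points of the interval with $\delta\ge b+3/\beta$,
$$(\ln g)'(\delta)\le\frac1{\delta-v_i}+\frac1{v_j-\delta}-\beta\big(1-w(\beta\delta)\big)\le\beta\Big(\frac13+\frac12-1+w(3)\Big)<0 .$$
It therefore suffices to prove (9) for a point $\delta$ with
$$v_i<\delta<t_j,\qquad \delta\le b+3/\beta,\qquad v_j-\delta\ge2/\beta.\tag{10}$$
Fix such a $\delta$.

**Step 3: using the hypothesis (4).** For $x\in[v_i,v_j]$ define
$$s(x)=\frac{q_j(x-v_i)}{q_i(v_j-x)+q_j(x-v_i)},\qquad \Phi(x)=\Psi_j\,s(x).$$
The denominator of $s$ is positive, and it is nonincreasing because $q_j\le q_i$. The derivative $s'$ equals $q_iq_j(v_j-v_i)$ divided by the square of this denominator. So $\Phi$ is convex, has positive derivative, and vanishes at $v_i$. For $x<v_j$ we can also write
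$$\Phi(x)=\frac{(1-\theta)\,u_j\,\xi(x)}{q_i+\xi(x)\,q_j}.\tag{11}$$

We claim that
$$\Phi(x)\,G(x)\le1\qquad(v_i\le x\le t_j).\tag{12}$$
By continuity we may assume $v_i<x<t_j$. Choose $l\le i$ with $p_l=q_i$. Applying (4) to the posterior on $\{l,j\}$ with mean $x$, and using $u_l\ge0$, gives
$$\frac{x-v_l}{v_j-x}\,\big(u_jG(x)-p_j\big)\le q_i .$$
It follows that $\xi(x)(u_jG(x)-p_j)\le q_i$. This is trivial if the bracket is negative, and otherwise follows from $v_l\le v_i$. Since $x<t_j$, we also have $p_j=q_j+r_j\le q_j+\theta u_jG(x)$. Substituting this and using (11) gives (12).

Put $\varphi=\Phi(\delta)$. If $b<x\le\delta$, then (11) and (10) give
$$\frac{\varphi}{\Phi(x)}\le\frac{\xi(\delta)}{\xi(x)}=\frac{\delta-v_i}{x-v_i}\Big(1+\frac{\delta-x}{v_j-\delta}\Big)\le\frac52\cdot\frac{\delta-b}{x-b}.$$
Combining this with (12),
$$\varphi\le\frac52\cdot\frac{\delta-b}{(x-b)\,G(x)}\qquad(b<x\le\delta).\tag{13}$$

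Now take $x=b+1/h_i$. By (7), $1/G(x)\le2e\alpha_i$. If $\delta<x$, then (12) gives $\varphi\le1/G(\delta)\le2e\alpha_i$. If $\delta\ge x$, then (13) and $\delta-b\le3$ give $\varphi\le15e\,h_i\alpha_i$. Since $15e<41$ and $h_i\ge1$, in both cases
$$\varphi\le\alpha_i'.\tag{14}$$

**Step 4: the main estimate.** Put
$$M=\varphi\,\big(w(\beta\delta)-w(\beta t_j)\big).$$
We show that $M\le A_i$. If $\varphi\le\alpha_i$, then $M\le\alpha_iw(\beta v_i)\le A_i$. So assume $\varphi>\alpha_i$.

The inverse $\Phi^{-1}$ is increasing and concave. Let $\tau$ be its tangent line at $\varphi$, so $\tau(\varphi)=\delta$ and $\tau'>0$. By concavity and (12),
$$\tau(\psi)\ge\Phi^{-1}(\psi)\ge\gamma(\psi)\qquad(0<\psi\le\Phi(t_j)).\tag{15}$$
In particular, $\tau(\alpha_i)\ge\gamma(\alpha_i)=b\ge0$.

Let $Z=\min\{\alpha_i',\Phi(t_j)\}$. By (10) and (14), $Z\ge\varphi$. Apply Lemma 4 with
$$a=\beta\tau(\alpha_i),\qquad y=\beta\tau'\cdot(\varphi-\alpha_i),\qquad T=\beta\tau'\cdot(Z-\alpha_i).$$
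After dividing by $\beta\tau'$ and using (15), we get
$$(\varphi-\alpha_i)\big(w(\beta\delta)-w(\beta\tau(Z))\big)\le c\int_{\alpha_i}^{Z}w(\beta\tau(\psi))\,d\psi\le c\int_{\alpha_i}^{\alpha_i'}F .$$

By (15), $w(\beta\tau(Z))$ is at most $w(\beta t_j)$ if $Z=\Phi(t_j)$, and at most $F(\alpha_i')$ if $Z=\alpha_i'$. In either case,
$$(\varphi-\alpha_i)\big(w(\beta\delta)-w(\beta t_j)\big)\le c\int_{\alpha_i}^{\alpha_i'}F+\alpha_i'F(\alpha_i').$$
Adding $\alpha_i(w(\beta\delta)-w(\beta t_j))\le\alpha_iw(\beta v_i)$ proves $M\le A_i$.

**Step 5: the remaining term.** Write $\xi=\xi(\delta)$. We have $P_j\ge u_jw(\beta t_j)+q_jE_j/(1-\theta)$. With (11) and Step 4, this gives
$$(1-\theta)\,g(\delta)\le(q_i+\xi q_j)M-\xi q_jE_j\le q_iA_i+\xi q_j(M-E_j).$$
To prove (9), it remains to show that
$$\xi q_j\,(M-E_j)\le q_iR_i.\tag{16}$$

*Case 1: $s(\delta)\ge\sigma_j$.* Then $\varphi\in[\sigma_j\Psi_j,\Psi_j]$. By (12), (8) and the monotonicity of $F$,
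$$M\le\varphi F(\varphi)\le\sigma_j\Psi_jF(\sigma_j\Psi_j)+\int_{\sigma_j\Psi_j}^{\varphi}F\le E_j .$$
So the left side of (16) is nonpositive.

*Case 2: $s(\delta)<\sigma_j$.* Since $\sigma_j\le1/100$,
$$\frac{\xi q_j}{q_i}=\frac{s(\delta)}{1-s(\delta)}\le\frac{(h_j/K)^c}{99}.$$
It is therefore enough to prove
$$(h_j/K)^c\,\varphi\,w(\beta\delta)\le99R_i.\tag{17}$$

If $\delta\le b+1/K$, then (12) and (1) give $\varphi\le1/G(b+1/K)\le e\alpha_i$. The left side of (17) is then at most $e\alpha_iw(\beta v_i)$, the first term of $99R_i$.

Otherwise, choose $n\ge0$ with $x_n<\delta-b\le2x_n$. Since $0<b+x_n<v_j$, we have $b_j=v_j$ and $h(b+x_n)\ge h_j$. Apply (13) at $x=b+x_n/2$, and then (7):
$$\varphi\le\frac{10}{G(b+x_n/2)}\le\frac{20\,e^{-h_jx_n/2}}{G(b+x_n)}.$$
Because $c<1/2$,
$$(h_j/K)^c=2^{-cn}(h_jx_n)^c\le2^{-cn}e^{h_jx_n/2}.$$
So the left side of (17) is at most
$$20\cdot2^{-cn}\,\frac{w(\beta(b+x_n))}{G(b+x_n)},$$
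which is one of the terms of $99R_i$.

This proves (16), hence (9) and (5). Proposition 5 and Theorem 1 follow. ∎

## 6. Proof of Corollary 2

**(a)** Suppose $n$ is finite. For each interval that $\mathcal B$ meets, Theorem 1 gives a scheme with ratio at most $c+20<21$ on that interval. The uniform mixture of these schemes has ratio at most $21n$ on $\mathcal B$.

For the lower bound, choose levels $\beta_1,\dots,\beta_n\in\mathcal B$ from distinct intervals. Rescale so that all are at least 1, and use the instance of Section 2. The numbers $\ln\beta_l$ still lie in distinct cells of a grid of unit intervals.

The function $f(t)=e^tw(e^t)$ is unimodal, with maximum $\zeta$, total variation $2\zeta$ and integral $\ln2$. Its supremum on a unit interval is at most its integral plus its variation on that interval. Hence, for every $\delta\ge0$,
$$\sum_l\beta_l\delta\,w(\beta_l\delta)\le\ln2+2\zeta .$$
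So every scheme has $\sum_l\beta_lU_{\beta_l}(\pi)\le\ln2+2\zeta$. Comparing with (2) gives
$$\Gamma(\mathcal B)\ge \frac{n\zeta}{\ln2+2\zeta}>\frac n5 .$$
If $n=\infty$, apply this to finite subsets of $\mathcal B$.

**(b)** When $\beta\|v\|_\infty\le1$, every response probability lies in $[w(1),w(-1)]$. At such levels, every scheme is within a factor $w(-1)/w(1)=e$ of optimal. If $\bar\beta\|v\|_\infty>1$, use the scheme of Theorem 1 for $[1/\|v\|_\infty,\bar\beta]$.

**(c)** Since $1-w(x)=w(-x)$, the sender's payoff is the sum of his payoffs in two instances of our model. One has receiver vector $v$ and his utilities for action 1. The other has receiver vector $-v$ and his utilities for action 0. The optimum is at most the sum of the two optima. Mix the two schemes of Theorem 1 with equal probabilities. ∎

## 7. Proof of Theorem 3

In the construction, one rare state is needed to keep the receiver away from a third action. Each rationality level wants this state pooled with a different partner.

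**The instance.** Let $n=m-1$. Fix distinct $\beta_1,\dots,\beta_n\in[1,K]$ and $\varepsilon\in(0,1)$. We will choose $H$ large, and then $\Lambda$ large. The states are $0,1,\dots,n$, with
$$M_0=1,\quad v_0=2HK,\qquad M_k=e^{H(K^2+1-\beta_k^2)},\quad v_k=2H(K+1-\beta_k)\quad(k\ge1).$$
The prior is $\lambda_k=M_k/Z$, where $Z=\sum_kM_k$. The receiver's utilities are:

* $v_k$ for action 0 in state $k$;
* $0$ for action 1;
* $-\Lambda$ for action 2 in state 0, and $\Lambda/M_k$ for action 2 in state $k\ge1$.

The sender gets 1 for action 1 and 0 otherwise.

Put $Y_l(\beta)=\lambda_le^{-\beta v_l}$. For $k,l\ge1$, direct calculation gives
$$\frac{Y_l(\beta_k)}{Y_k(\beta_k)}=e^{-H(\beta_k-\beta_l)^2},\qquad \frac{Y_0(\beta_k)}{Y_k(\beta_k)}\le e^{-H}.$$

**The optimum.** Pool all of state 0 with all of state $k$. On this signal, action 2 has expected utility 0, and action 0 has expected utility at most $v_k+2HKe^{-H}$. So, for every $\Lambda$,
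$$\mathrm{OPT}(\beta_k)\ge\frac{\lambda_k}{2+\exp\big(\beta_k(v_k+2HKe^{-H})\big)}.$$
Since $v_k\ge2H$, we can fix $H$ so large that, for all $k\ge1$,
$$\mathrm{OPT}(\beta_k)\ge(1-\varepsilon)Y_k(\beta_k),\qquad \sum_{l\ne k}Y_l(\beta_k)\le\varepsilon\,Y_k(\beta_k).$$

**An arbitrary scheme.** Let $\pi_k(y)$ be the probability of signal $y$ in state $k$, and put $\Sigma(y)=\sum_{k\ge1}\pi_k(y)$. Call $y$ *light* if $\Sigma(y)\le(1+\varepsilon)\pi_0(y)$, and *heavy* otherwise.

On a heavy signal, $\pi_k(y)\le\Sigma(y)$ for every $k\ge0$. So action 2 has expected utility
$$\frac{\Lambda\,(\Sigma(y)-\pi_0(y))}{\sum_kM_k\pi_k(y)}\ge\frac{\Lambda\varepsilon}{2Z}.$$
Heavy signals therefore contribute at most $e^{-\Lambda\varepsilon/(2Z)}$ to the payoff at any $\beta\ge1$. Fix $\Lambda$ so that this is at most $\varepsilon\min_{k\ge1}Y_k(\beta_k)$. This choice does not depend on the scheme.

Let $g_l$ be the probability of a light signal in state $l$. Then $\sum_{l\ge1}g_l\le1+\varepsilon$, so some $k\ge1$ has $g_k\le(1+\varepsilon)/n$.

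At any posterior $\mu$, action 1 has probability at most $e^{-\beta v\cdot\mu}$, which is at most $\sum_l\mu_le^{-\beta v_l}$ by convexity. Light signals thus contribute at most $\sum_lg_lY_l(\beta)$. At $\beta=\beta_k$ the total payoff is at most $(g_k+2\varepsilon)Y_k(\beta_k)$. The ratio is therefore at least
$$\frac{1-\varepsilon}{(1+\varepsilon)/n+2\varepsilon},$$
which tends to $n=m-1$ as $\varepsilon\to0$. ∎

## 8. What remains open

The additive constant 20 is not optimized, and the exact value of $\Gamma(K)$ for fixed $K>1$ is not determined here. Theorem 1 shows that two states are the worst case up to an additive constant; I do not know whether they are exactly the worst case. The upper bound is an existence proof by duality, and it would be useful to have a direct construction that runs in time polynomial in $m$ and $\log K$.

## References

1. Y. Feng, C.-J. Ho and W. Tang. Rationality-robust information design: Bayesian persuasion under quantal response. *SODA* 2024; arXiv:2207.08253.
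2. Y. Feng, C.-J. Ho, W. Tang and T. Wei. Less rational, more transparent: Censorship as (robustly) optimal disclosure. arXiv:2611.29456, 2026.
3. E. Kamenica and M. Gentzkow. Bayesian persuasion. *American Economic Review* 101(6):2590–2615, 2011.
4. P. Dworczak and G. Martini. The simple economics of optimal persuasion. *Journal of Political Economy* 127(5):1993–2048, 2019.
5. P. Dworczak and A. Kolotilin. The persuasion duality. *Theoretical Economics* 19(4):1701–1755, 2024.
6. R. El-Yaniv, A. Fiat, R. M. Karp and G. Turpin. Optimal search and one-way trading online algorithms. *Algorithmica* 30(1):101–139, 2001.
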